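\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acl}{acl}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\R}{\mathcal R}

\title{Large dense free subgroups and free products in $\Aut(M)$\\
for homogeneous and saturated $M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melles and Shelah found a $<\lambda$ dense free subgroup of rank $2^\lambda$ in
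the automorphism group of every saturated model of cardinality $\lambda>|T|$. We
remove the bound on $|T|$ and extend the theorem to all homogeneous models with
a good diagram. When $\lambda<\lambda^{<\lambda}$, it holds for every
homogeneous model containing an infinite indiscernible sequence. For saturated
models, the dense subgroup can be given $2^\lambda$ arbitrary left orderable
free factors of cardinality at most $\lambda$, and arbitrary torsion-free ones
if $T$ is stable. Neither of these conditions on the factors can be weakened in
general.
\end{abstract}

\section{Introduction}

Let $M$ be a model of a complete theory $T$, of infinite cardinality $\lambda$.
A set, tuple or map is \emph{small} if its cardinality is less than $\lambda$.
The model is \emph{homogeneous} if every small elementary map between subsets of
$M$ extends to an automorphism. A subgroup of $\Aut(M)$ is \emph{$<\lambda$
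dense} if it contains an extension of every such map. De Bruijn \cite{dB} showed
that $\Sym(\lambda)$ contains a free group of rank $2^\lambda$, and even the
free product of $2^\lambda$ copies of itself. Settling a conjecture of Hodges,
Melles and Shelah \cite{MS} proved that $\Aut(M)$ has a $<\lambda$ dense free
subgroup of rank $2^\lambda$ when $M$ is saturated and $\lambda>|T|$. The rank
and the degree of density cannot be increased, so the remaining questions are
which models and which groups can be allowed. The proof in \cite{MS} treats
$\lambda=\lambda^{<\lambda}$ directly. It reaches the other cardinals by forking,
which is available because of the following theorem.

\begin{theorem}[Shelah]\label{spectrum}
A complete theory $T$ with infinite models has a saturated model of cardinality
$\lambda$ exactly when $T$ is stable in $\lambda$, or
$\lambda=\lambda^{<\lambda}$ and $T$ has at most $\lambda$ types over
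$\emptyset$.
\end{theorem}
\begin{proof} \cite[VIII 4.7]{Shc}. \end{proof}

\begin{defi}\leavevmode
\begin{enumerate}
\item A homogeneous model is \emph{good}, or has a good diagram, if for every
$\mu$ it has a $\mu$-homogeneous elementary extension of cardinality at least
$\mu$ which realizes no new types over $\emptyset$. This is the usual setting
of homogeneous model theory \cite{Sh3}. Every infinite saturated model is good.
\item A group action has \emph{no finite cycles} if $h^ni=i$ with $n\ge1$
implies $hi=i$.
\item $\Autf(M)$, the group of Lascar strong automorphisms, is the normal
subgroup generated by the pointwise stabilizers of elementary submodels. A
subgroup of $\Autf(M)$ is $<\lambda$ dense in it if the two groups have the same
restrictions to small sets.
\end{enumerate}
\end{defi}

Our first result (Theorems \ref{goodreg} and \ref{homog}) is that \emph{for
every good homogeneous $M$, in a language of any size, $\Aut(M)$ has a
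$<\lambda$ dense free subgroup of rank $2^\lambda$. If
$\lambda<\lambda^{<\lambda}$, it suffices that $M$ be homogeneous and contain
one infinite indiscernible sequence.} The second statement covers the cardinals
for which Hodges' conjecture had been open, and its proof uses neither forking
nor Theorem \ref{spectrum}.

Our second result (Theorem \ref{main}) concerns an arbitrary infinite saturated
$M$. \emph{Let $\Gamma$ be a free product of $2^\lambda$ nontrivial groups of
cardinality at most $\lambda$ which are left orderable, or merely torsion-free
if $T$ is stable. Then the free product of $\Gamma$ with a free group of rank
$2^\lambda$ embeds $<\lambda$ densely in $\Aut(M)$. If $\lambda>|T|$, then
$\Gamma$ itself embeds $<\lambda$ densely in $\Autf(M)$.} Many larger factors
are allowed as well. The last section shows that the conditions on the factors
are sharp.

Apart from \cite{MS}, the closest earlier work that we know concerns countable
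structures or symmetric groups. For dense free subgroups see Macpherson
\cite{Mac}, Gartside and Knight \cite{GK} and Mesyan \cite{Mes}, and for highly
transitive free products see Hickin \cite{Hi}. Actions of automorphism groups of
linear orders on models go back to Ehrenfeucht and Mostowski \cite{EM}. Schmerl
\cite{Sch} embeds $\Aut(\mathbb Q,<)$ in the automorphism group of every
countably infinite recursively saturated structure in a finite language. Other
borrowed ideas are credited where they occur.

Throughout, $M$ is homogeneous, $G=\Aut(M)$, and $L$ is the language of $T$. We
may assume $|T|\le\lambda$. Indeed, $M$ realizes at most $\lambda$ types over
$\emptyset$, and passing to a sublanguage of size at most $\lambda$ which
distinguishes them preserves our hypotheses and does not change the elementary
maps. An indiscernible sequence of elements always has distinct terms. We use
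two standard facts.
\begin{enumerate}
\item[(H)] (Keisler and Morley \cite{KM}; see also \cite{Sh3}.) Let $N$ be
$\mu$-homogeneous. Let $C$ be a subset of size at most $\mu$ of an elementary
extension, such that the type over $\emptyset$ of each finite tuple from $C$ is
realized in $N$. Then $C$ maps elementarily into $N$, fixing any given subset of
$C\cap N$ of size less than $\mu$. Homogeneous models of $T$ of equal
cardinality which realize the same types over $\emptyset$ are isomorphic.
\item[(M)] (Morley's method.) Let $|T|+|B|\le\nu$. Given a sequence of at least
$\beth_{(2^\nu)^+}$ distinct elements, some elementary extension contains a
$B$-indiscernible $\omega$-sequence each of whose finite initial segments has
the type over $B$ of an increasing tuple from the given sequence.
\end{enumerate}

\section{Freeness}\label{tools}

We first let a large free product act on a set $I$ of size $\lambda$. We then
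construct automorphisms of $M$ which imitate this action often enough to
satisfy no further relations.

A \emph{locally ordered set} is a set in which each finite subset carries a
linear order, with no compatibility required. An action has no finite cycles if
and only if every element preserving a finite set fixes it pointwise. This
holds if and only if the action preserves some local order: order one finite set
in each orbit and transport the order to the others.

We use three \emph{kinds} of structure: pure sets, linear orders and locally
ordered sets. Each kind has reversals and ordered sums. In a sum of locally
ordered sets, a finite set is ordered first by summand, and its trace on each
summand has the order given there. Call an infinite structure $J$ \emph{rich} if
its finite partial isomorphisms extend to automorphisms, and every $J_0$ of the
same kind with $|J_0|\le|J|$ can be embedded in $J$ so that the action of
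$\Aut(J_0)$ extends to $J$. The next lemma is a Kat\v etov construction; compare
\cite{KuM}.

\begin{lemma}\label{rich}
Infinite pure sets are rich. If $\nu=\nu^{<\nu}$ is infinite, there are a rich
linear order and a rich locally ordered set of cardinality $\nu$.
\end{lemma}
\begin{proof}
For pure sets, extend by the identity. Otherwise let $|J_0|\le\nu$. We extend
$J_0$, together with the action, to a structure of size at most $\nu$ which
realizes every one point extension of every subset of $J_0$ of size less than
$\nu$. For a linear order, insert a new point immediately above each initial
segment generated by fewer than $\nu$ points. For a locally ordered set, add a
point for each pair consisting of an injective sequence of length less than
$\nu$ and the quantifier free type of a one point extension of it. The action
extends to the new points and still has no finite cycles. The structure $J_0$
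and the types prescribe the orders on an invariant family of finite sets. Order
the remaining finite sets orbit by orbit.

Repeat this $\nu$ times. The union has size $\nu$ and realizes all one point
extensions of its subsets of size less than $\nu$. By back and forth, its
isomorphism type does not depend on $J_0$, and its finite partial isomorphisms
extend to automorphisms.
\end{proof}

Let $F$ be free on a fixed basis of size $2^\lambda$, and let $S$ be a group. A
\emph{reduced word} of $S*F$ is a nonempty word whose letters are nontrivial
elements of $S$, basis elements and their inverses, in which no two adjacent
letters both lie in $S$ or are inverse to each other. For pure sets the following
argument is essentially de Bruijn's, as presented by Bergman \cite{Be}.

\begin{lemma}\label{words}
Let $J$ be rich, $|J|\le\lambda$ and $S=\Aut(J)$. Then $S*F$ acts on a structure
$I$ of the same kind, with $|I|=\lambda$, so that for each reduced word
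$\sigma_k\cdots\sigma_1$ there is $i\in I$ for which
\[ i,\quad \sigma_1i,\quad \sigma_2\sigma_1i,\quad\ldots,\quad
\sigma_k\cdots\sigma_1i \tag{$*$}\]
are distinct. If $J$ is a pure set, then as an $S$-set $I$ consists of copies of
$J$ and fixed points.
\end{lemma}
\begin{proof}
Let $J_0$ be the sum of $\omega$ copies, called levels, of
$J+J^{\mathrm{rev}}$, with $S$ acting on each copy of $J$. Extend this action to
a structure $J'\supseteq J_0$ isomorphic to $J$. Choose $E\sub\Aut(J')$ of size
at most $\lambda$ containing an extension of each finite partial isomorphism.
Write the basis as $\{x_\eta:\eta\in{}^\lambda2\}$. For each finite
$u\sub\lambda$ and each $e:{}^u2\to E$, take a copy of the $S$-structure $J'$ and
let $x_\eta$ act on it as $e(\eta\res u)$. Let $I$ be the sum of these copies.

Given a reduced word, choose $i_0,\dots,i_k\in J_0$ as follows. If
$\sigma_l\in S$, put $i_l=\sigma_li_{l-1}$. Otherwise take $i_l$ on the next
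level. When the first point $b$ on a level is chosen and the following letter is
some $h\in S$, choose it so that $hb\ne b$ and $b$ comes first in $\{b,hb\}$.
This is possible in $J$ or in $J^{\mathrm{rev}}$. The points $i_l$ are distinct,
at most two lie on any level, and every set of them is ordered by the index $l$.

For a basis element $x$, consider the pairs $i_{l-1}\mapsto i_l$ with
$\sigma_l=x$ and $i_l\mapsto i_{l-1}$ with $\sigma_l=x^{-1}$. Since $x$ and
$x^{-1}$ are never adjacent, these pairs form a strictly increasing map. It is
therefore a partial isomorphism, and it extends to a member of $E$. Choose $u$ to
distinguish the basis elements in the word, and $e$ to assign them these
extensions. In that copy of $J'$, the sequence $(*)$ starting at $i_0$ is
$i_0,\dots,i_k$.
\end{proof}

\begin{defi}
A set $\R\sub G\times\Sym(I)$ is \emph{faithful} if the following holds.
Whenever $k\ge1$, each $(g_l,\sigma_l)$ for $1\le l\le k$ or its inverse lies in
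$\R$, and the points $(*)$ are distinct for some $i$, we have
$g_k\cdots g_1\ne\id$.
\end{defi}

\begin{defi}
A \emph{frame} is a nonempty $G$-set $D$ with $|D|\le\lambda$, together with
types $p_d\in S_1(M)$ and sets $B_d\sub M$ for $d\in D$, such that
\begin{enumerate}
\item $p_d$ is not realized in $M$, but its restriction to each small set is;
\item $g(p_d)=p_{gd}$ for $g\in G$;
\item $gd=d$ if $g$ fixes $B_d$ pointwise, and $|B_d|\le\theta$ for one fixed
$\theta<\lambda$.
\end{enumerate}
\end{defi}

Fix a frame and a linear order $I$ with $|I|\le\lambda$. A \emph{pattern} is a
finite partial function $s$ from $I$ to $D$. Put $B_s=\bigcup_iB_{s(i)}$. A
tuple $\bar a=(a_i:i\in\dom s)$ from $M$ is \emph{$s$-generic over $A$} if each
$a_i$ realizes $p_{s(i)}$ over $A\cup\{a_j:j<i\}$. Such tuples exist over every
small set, and their entries are distinct. The frame is \emph{symmetric} if, for
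$A\supseteq B_s$, each entry $a_i$ of such a tuple realizes $p_{s(i)}$ over $A$
together with all the other entries. Let $\Sigma$ be $\Sym(I)$ if the frame is
symmetric, and $\Aut(I,<)$ otherwise.

For $g\in G$ and $\sigma\in\Sigma$ put
\[ u(g,\sigma,s)=\{i\in\dom s:\ \sigma i\in\dom s\text{ and }
s(\sigma i)=g\,s(i)\}. \]
This set depends on $g$ only through $g\res B_s$, so it is also defined for small
elementary maps whose domain contains $B_s$. We say that $(g,\sigma)$
\emph{respects} $(s,\bar a)$ if $ga_i=a_{\sigma i}$ for all
$i\in u(g,\sigma,s)$. In that case so does $(g^{-1},\sigma^{-1})$.

\begin{lemma}\label{step}
Let $f$ be a small elementary map with $B_s\sub\dom f$, and let
$\sigma\in\Sigma$. If $\bar a$ is $s$-generic over $\dom f$ and $\bar b$ is
$s$-generic over $B_s\cup\ran f$, then
$f\cup\{(a_i,b_{\sigma i}):i\in u(f,\sigma,s)\}$ is elementary.
\end{lemma}
\begin{proof}
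Add the pairs in increasing order of $i$. Let $f'$ be the map obtained before
$i$, and extend it to $g\in G$. Since $a_i$ realizes $p_{s(i)}$ over $\dom f'$,
the element $ga_i$ realizes $p_{gs(i)}=p_{s(\sigma i)}$ over $\ran f'$. So does
$b_{\sigma i}$, because $\sigma$ is increasing or the frame is symmetric.
\end{proof}

\begin{lemma}\label{engine}
Suppose that $\R\sub G\times\Sigma$, possibly empty, satisfies
\begin{enumerate}
\item[$(\dagger)$] for each pattern $s$ and small $A$ there is $\bar a$,
$s$-generic over $A$, such that all members of $\R$ respect $(s,\bar a)$.
\end{enumerate}
Let $(f_x,\sigma_x)$ be any family of pairs, countable if $\lambda=\aleph_0$, in
which $f_x$ is a small elementary map and $\sigma_x\in\Sigma$. Then there are
automorphisms $g_x\supseteq f_x$ such that $\R$ together with all the
$(g_x,\sigma_x)$ is faithful.
\end{lemma}
\begin{proof}
We arrange that, for each pattern $s$ and any finitely many $x$, some
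$(s,\bar a)$ with distinct entries is respected both by $\R$ and by these pairs
$(g_x,\sigma_x)$. This suffices. Let $(g_l,\sigma_l)$ be as in the definition of
faithfulness, with distinct points $i_0,\dots,i_k$ in $(*)$. Fix $d\in D$ and
put $s(i_l)=g_l\cdots g_1d$. If all the pairs respect $(s,\bar a)$, then
$g_k\cdots g_1a_{i_0}=a_{i_k}\ne a_{i_0}$.

If $\lambda=\aleph_0$, build all the $g_x$ simultaneously by back and forth,
interleaving the countably many requirements. To meet the requirement for $s$
and finitely many $x$, first put $B_s$ into the domains of the finite maps
concerned. Then choose $\bar a$ by $(\dagger)$ over their domains and ranges,
and extend each map by Lemma \ref{step} with $\bar b=\bar a$.

Now let $\lambda>\aleph_0$, and take $\theta$ infinite. Let $\Lambda=\{\lambda\}$
if $\lambda$ is regular, and let $\Lambda$ be the set of uncountable successor
cardinals below $\lambda$ otherwise. There are at most $\lambda$ patterns, each
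$\mu\in\Lambda$ splits into $\mu$ stationary sets, and the intervals
$[\nu,\nu^+)$ are disjoint. So we can choose patterns $s_\xi$, $\xi<\lambda$,
such that for each $s$ the set $\{\xi<\mu:s_\xi=s\}$ is stationary in $\mu$ for
all sufficiently large $\mu\in\Lambda$. (For regular $\lambda$ this means for
$\mu=\lambda$.) Write $M=\{m_\xi:\xi<\lambda\}$, and choose $\bar a_\xi$ by
$(\dagger)$ to be $s_\xi$-generic over
\[ B_{s_\xi}\cup\{m_\zeta:\zeta<\xi\}\cup\bigcup_{\zeta<\xi}\bar a_\zeta. \]

We treat each pair $(f,\sigma)=(f_x,\sigma_x)$ separately. Define a continuous
chain of elementary maps $f^\xi$, $\xi<\lambda$, with $f^0=f$ and
$|f^\xi|\le|f|+\theta+|\xi|$. Put $C_\xi=\dom f^\xi\cup\ran f^\xi$. If
$B_{s_\xi}\sub\dom f^\xi$ and $\bar a_\xi$ is $s_\xi$-generic over $C_\xi$,
extend $f^\xi$ by Lemma \ref{step} with $\bar a=\bar b=\bar a_\xi$. Then, in any
case, put $B_{s_\xi}$ and $m_\xi$ into the domain and $m_\xi$ into the range. The
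union is an automorphism $g$.

Fix $s$ and $\mu\in\Lambda$ with $\mu>|f|+\theta$, and with $\mu>\cf\lambda$ if
$\lambda$ is singular. We claim that
\[ W=\{\xi<\mu:s_\xi=s\text{ and }\bar a_\xi\text{ is not $s$-generic over }
C_\xi\} \]
is nonstationary in $\mu$. Suppose not. For limit $\xi\in W$, genericity already
fails over a finite subset of some $C_\zeta$ with $\zeta<\xi$, and
$|C_\zeta|<\mu$. By Fodor's lemma there is one finite tuple $\bar c$ over which
$\bar a_\xi$ fails to be $s$-generic for $\mu$ many $\xi\in W$. If $\lambda$ is
regular, this contradicts the choice of the $\bar a_\xi$.

If $\lambda$ is singular, let $\xi_\alpha$, $\alpha<\cf\lambda$, be the first
$\cf\lambda$ of these indices. Write $M$ as an increasing union of small sets
$M_\alpha$, $\alpha<\cf\lambda$. Choose $\bar b_\alpha$ to be $s$-generic over
$B_s\cup M_\alpha\cup\bigcup_{\beta<\alpha}\bar b_\beta$. By Lemma \ref{step}
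with $\sigma=\id$ and induction, the map which fixes $B_s$ and sends each
$\bar a_{\xi_\alpha}$ to $\bar b_\alpha$ is elementary. It is small, so it extends
to some $h\in G$, and $h$ fixes every $p_{s(i)}$. Some $M_\alpha$ contains
$h\bar c$. Then $\bar b_\alpha$ is $s$-generic over $h\bar c$, and hence
$\bar a_{\xi_\alpha}$ is $s$-generic over $\bar c$. This contradiction proves the
claim.

After the first occurrence of $s$, the set $B_s$ lies in $\dom f^\xi$. So
$(g,\sigma)$ respects $(s,\bar a_\xi)$ for all $\xi<\mu$ with $s_\xi=s$ outside a
nonstationary set. For finitely many $x$ and large enough $\mu\in\Lambda$, one
$\xi$ therefore serves for all of them.
\end{proof}

The next definition isolates what will be needed for free products.

\begin{defi}\label{lift}
Let $J,S,I$ be as in Lemma \ref{words}. A family of subgroups $H_\alpha\le S$
\emph{lifts to $M$} if there are homomorphisms $\rho_\alpha:H_\alpha\to G$ with
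the following properties.
\begin{enumerate}
\item[(L1)] Suppose small elementary maps $f_x$ are assigned to at most
$\lambda^{<\lambda}$ basis elements $x$ of $F$. Then there are $g_x\in G$, one
for every basis element, which extend the assigned maps and are such that the
pairs $(g_x,x)$ and $(\rho_\alpha(h),h)$, $h\in H_\alpha$, form a faithful set.
\item[(L2)] If $\lambda>|T|$, then each $\rho_\alpha(H_\alpha)$ lies in
$\Autf(M)$, and the following holds. For small tuples $\bar a,\bar b$ with the
same type over a small elementary submodel there is $\bar c$ such that, for every
nontrivial $H_\alpha$, each of $\tp(\bar a,\bar c)$ and $\tp(\bar b,\bar c)$ is
realized by a pair $(\bar e,\rho_\alpha(h)\bar e)$ with $h\in H_\alpha$.
\end{enumerate}
\end{defi}

\section{$|M|=\lambda=\lambda^{<\lambda}$}

In this section $\lambda=\lambda^{<\lambda}$. Thus $\lambda$ is regular, and
$\lambda=\aleph_0$ is allowed. The first lemma and theorem follow Section 2 of
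\cite{MS}, with (M) in place of Ramsey's theorem. For good $M$, fix
$\mu>\beth_{(2^\lambda)^+}$ and an extension $\mathfrak C$ witnessing goodness
for $\mu$.

\begin{lemma}\label{freeext}
Let $M$ be good and let $A\sub\mathfrak C$ have size $\lambda$. Any indexed
family of at most $\lambda$ elementary maps $f_x$ between subsets of $A$ extends
to a family of automorphisms of one model $N$, with $A\sub N\prec\mathfrak C$ and
$|N|=\lambda$, which is a basis of a free group.
\end{lemma}
\begin{proof}
By (M) and (H), $\mathfrak C$ contains an indiscernible $\omega$-sequence over
every $B$ of size at most $\lambda$. If $B_0\sub B$, every $B_0$-indiscernible
$\omega$-sequence in $\mathfrak C$ has the same type over $B_0$ as a
$B$-indiscernible one: stretch it to length $\mu$ by (H), and apply (M) and (H).

We treat the nontrivial reduced words
$x_k^{\epsilon_k}\cdots x_1^{\epsilon_1}$ one at a time, enlarging $A$ so that it
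contains all current domains and ranges. Take $\bar b_0$ indiscernible over $A$.
We choose $\bar b_l$ indiscernible over $A\bar b_0\dots\bar b_{l-1}$, and extend
$f_{x_l}^{\epsilon_l}$ by $\bar b_{l-1}\mapsto\bar b_l$. Since the word is
reduced, the current domain of $f_{x_l}^{\epsilon_l}$ lies in
$A\bar b_0\dots\bar b_{l-2}$. So $\bar b_{l-1}$ is indiscernible over that domain,
and homogeneity and the first paragraph supply $\bar b_l$. The word now sends
$\bar b_0$ to $\bar b_k\ne\bar b_0$. When all words have been treated, $\omega$
rounds of back and forth and L\"owenheim--Skolem produce $N$.
\end{proof}

\begin{theorem}\label{goodreg}
If $M$ is good and $\lambda=\lambda^{<\lambda}$, then $\Aut(M)$ has a $<\lambda$
dense free subgroup of rank $2^\lambda$.
\end{theorem}
\begin{proof}
Build a continuous chain of models $N_\xi\prec\mathfrak C$ of size $\lambda$,
for $\xi<\lambda$, with $N_0=M$. The model $N_\xi$ carries automorphisms $f_t$
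for $t\in{}^\xi2$, and at most $\lambda$ additional automorphisms. At a
successor step, let $f_{t^\frown0}$ and $f_{t^\frown1}$ both start as $f_t$. Keep
the additional automorphisms, and start a new one from each small elementary map
of $N_\xi$. Apply Lemma \ref{freeext} to this family, which has size at most
$\lambda$ since $2^{|\xi|}\le\lambda$. At limits take unions.

On $N=\bigcup_\xi N_\xi$ we obtain automorphisms $f_\eta$ for
$\eta\in{}^\lambda2$, and the additional ones. Any finitely many of them come
from distinct members of the family at some successor stage, so they are free.
Every small elementary map of $N$ lies in some $N_\xi$ and so extends to one of
them. In particular $N$ is homogeneous, and $N\cong M$ by (H).
\end{proof}

\begin{theorem}\label{orderlift}
Let $M$ be saturated, $\lambda=\lambda^{<\lambda}$, and $J$ a rich linear order of
size $\lambda$. Then every family of subgroups of $S=\Aut(J)$ lifts to $M$.
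\end{theorem}
\begin{proof}
Put $H=S*F$, acting on the linear order $I$ of Lemma \ref{words}. We construct
an action $\rho$ of $H$ on a saturated model of size $\lambda$, which we then
identify with $M$. The $\rho_\alpha$ will be restrictions of $\rho$. For a basis
element with no assigned map we take $g_x=\rho(x)$.

\emph{Case 1: $\lambda=\aleph_0$.} Extend the action on $I$ to
$I\times\mathbb Q\cong\mathbb Q$. We build countable languages
$L\sub L_0\sub L_1\sub\cdots$ and $L_n$-structures $N_n$ with Skolem functions,
all generated by one indiscernible sequence $(a_i:i\in\mathbb Q)$, with
$N_n\prec N_{n+1}\res L_n$. Let $N_0$ be an Ehrenfeucht--Mostowski model of the
elementary diagram of $M$.

Given $N_n$, take an elementary extension in which finite tuples of equal
$L$-type are conjugate under $L$-automorphisms. For each $k$ add a function
$\phi_k(\bar x,\bar y,z)$, with $\bar x,\bar y$ of length $k$, such that
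$\phi_k(\bar x,\bar y,\cdot)$ is always an $L$-automorphism, and sends $\bar x$ to
$\bar y$ when their $L$-types agree. Add Skolem functions to obtain $L_{n+1}$. By
Ramsey's theorem and compactness there is an $L_{n+1}$-indiscernible sequence
indexed by $\mathbb Q$ which satisfies every formula true of all increasing tuples
of the $a_i$. Identify it with $(a_i)$ and let $N_{n+1}$ be its Skolem hull. If
tuples $\bar t(\bar a)$ and $\bar t'(\bar a)$ of $N_n$ have equal $L$-types, then
the same is true for every increasing $\bar a$ of this length. So the statement
that $\phi_k(\bar t(\bar a),\bar t'(\bar a),\cdot)$ sends the first tuple to the
second holds in $N_{n+1}$.

Let $N=\bigcup_nN_n$, and let $K$ be the group of $L$-automorphisms definable in
$N$ with parameters. Every finite $L$-elementary map extends to a member of $K$,
and $N$ realizes all $L$-types over $\emptyset$. So $N\res L$ is saturated. The
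action on the $a_i$ induces an action $\rho$ on $N$ which normalizes $K$.

Suppose $\rho(h)\in K$, defined over $\{a_j:j\in u\}$ with $u$ finite. If $h$
moves a point of $\mathbb Q$, it moves infinitely many, so $hi\notin u\cup\{i\}$
for some $i$. Then $a_{hi}$ is definable from finitely many other terms of the
sequence, which is impossible for indiscernibles indexed by $\mathbb Q$. So $h$
acts trivially. It follows that the group $\{(k\rho(h),h):k\in K,\ h\in H\}$ is
faithful. For (L1), take $g_x=k\rho(x)$, where $k\in K$ extends $f_x\rho(x)^{-1}$.
(This last step is a device of Tits; see \cite[\S8]{CV}.) Condition (L2) is
vacuous.

\emph{Case 2: $\lambda>\aleph_0$.} Expand $M$ by Skolem functions, in a language
$L^*$ of size at most $\lambda$. There are at most $\lambda$ many
$L$-indiscernible $\omega$-sequences of small tuples in $M$. Concatenate them
termwise, and apply Ramsey's theorem and compactness. This gives an
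$L^*$-indiscernible sequence $(\bar e_i:i\in I)$ of tuples of size at most
$\lambda$, in which the Ehrenfeucht--Mostowski $L$-type of each original sequence
occurs on suitable subtuples. Let $N_0$ be its Skolem hull, with the induced
action $\rho$ of $H$.

We extend $N_0$ to a continuous elementary chain of $L^*$-structures $N_\xi$,
$\xi<\lambda$, of size $\lambda$, with compatible actions. Each step is a part of
an iterated ultrapower along $I$ in the sense of Gaifman \cite{Ga}. Fix a regular
ultrafilter $V$ on $\lambda$ and a map $d_*:\lambda\to\omega$ which is constant on
no set in $V$. Let $D(N)$ be the set of maps $e\circ d_*$ with $e:\omega\to N$
injective.

For each small $A\sub N_\xi$ there are at most $\lambda$ many $L$-types
$p\in S_1(A)$, since $A$ embeds in $M$. By the regularity of $V$, each $p$ has a
map $d$ from $\lambda$ into the Skolem hull of $A$ such that every formula of $p$
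holds of $d(\nu)$ for $V$-almost all $\nu$. The map $\rho(h)\circ d$ depends only
on $\rho(h)\res A$, so the orbit of $d$ has size at most $\lambda$. Let
$\Delta_\xi$ be the union of these orbits and $D(N_\xi)$. It is $H$-invariant and
has size $\lambda$.

Let $N_{\xi+1}$ be the Skolem hull of $N_\xi$ and elements $c_{\xi,i}(d)$, for
$i\in I$ and $d\in\Delta_\xi$, with the following type over $N_\xi$. For
$i_1<\dots<i_n$ and tuples $\bar d_l$ from $\Delta_\xi$,
\[ \varphi\big(c_{\xi,i_1}(\bar d_1),\dots,c_{\xi,i_n}(\bar d_n)\big)
\iff (V\nu_n)\cdots(V\nu_1)\
N_\xi\models\varphi\big(\bar d_1(\nu_1),\dots,\bar d_n(\nu_n)\big), \]
where $(V\nu)$ means ``for $V$-almost all $\nu$''. This defines a complete type,
finitely satisfiable in $N_\xi$. The rule
$\rho(h)c_{\xi,i}(d)=c_{\xi,hi}(\rho(h)\circ d)$ preserves it, and so extends the
action to $N_{\xi+1}$.

The $L$-reduct of $\bigcup_\xi N_\xi$ is saturated; call it $M$. Then $D(M)$ is a
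frame, where $G$ acts by composition, $B_d=\ran d$, and $p_d$ is the $V$-limit of
the $L$-types $\tp(d(\nu)/M)$. Given $s$ and a small $A$, take $\xi$ with
$A\cup B_s\sub N_\xi$. The tuple $(c_{\xi,i}(s(i)):i\in\dom s)$ is $s$-generic over
$A$, and every $(\rho(h),h)$ respects it. So $(\dagger)$ holds for these pairs,
and Lemma \ref{engine} gives (L1).

For (L2), note that $\rho(H)$ fixes the Skolem hull of $\emptyset$. Let $\bar a$
and $\bar b$ have the same type over a small model $M_0$. Take in $M$ a Morley
sequence $\bar c_0,\bar c_1,\dots$ over $M_0\bar a\bar b$ of a coheir of this type.
Both $(\bar a,\bar c_0)$ and $(\bar b,\bar c_0)$ begin indiscernible sequences.
Their types are therefore realized by corresponding subtuples of
$(\bar e_i,\bar e_j)$ whenever $i<j$. Every nontrivial $H_\alpha$ contains an $h$
with $i<hi$ for some $i$, and $\rho(h)\bar e_i=\bar e_{hi}$.
\end{proof}

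\section{$|M|=\lambda<\lambda^{<\lambda}$}

In this section $\lambda<\lambda^{<\lambda}$, and $M$ is only assumed
homogeneous. We obtain a frame from the average type of an indiscernible
sequence. Averages are familiar from stable theories and stable diagrams
\cite{Sh3,Shc}, but here there is no larger homogeneous model to work in. A set
$Z$ \emph{separates} $X$ from $Y$ if $X\sub Z$ and $Y\cap Z=\emptyset$.

\begin{lemma}\label{cuts}
There are an infinite $\theta<\lambda$ and a linear order $Q$, with
$|Q|\le\lambda$, having the following property. For every family $\mathcal Z$ of
at most $\lambda$ subsets of $Q$, there are subsets $X<Y$ of $Q$, of size at most
$\theta$, such that no member of $\mathcal Z$ separates $X$ from $Y$.
\end{lemma}
\begin{proof}
Suppose first that $2^\theta>\lambda$ for some $\theta<\lambda$, and take the
least such $\theta$. Order $Q={}^{<\theta}2$ so that each $t$ lies above the
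extensions of $t^\frown0$ and below those of $t^\frown1$. For $\eta\in{}^\theta2$
put $X_\eta=\{\eta\res\alpha:\eta(\alpha)=1\}$ and
$Y_\eta=\{\eta\res\alpha:\eta(\alpha)=0\}$. Then $X_\eta<Y_\eta$. One set separates
at most one of these $2^\theta$ pairs, as is seen at the node where two branches
split.

Otherwise $2^{<\lambda}=\lambda<\lambda^{<\lambda}$. So $\lambda$ is singular, and
it is a strong limit by K\"onig's theorem. Let $\theta=\cf\lambda$. Order
$Q={}^{<\theta}\lambda$ lexicographically, with each sequence below its proper
extensions. These sequences are bounded in $\lambda$, so $|Q|=\lambda$. Write
$\mathcal Z=\bigcup_{\alpha<\theta}\mathcal Z_\alpha$ with each $\mathcal Z_\alpha$
small. We define $\eta\in{}^\theta\lambda$ by recursion. Since
$2^{|\mathcal Z_\alpha|}<\lambda$, there are $\beta<\gamma<\lambda$ such that
$x_\alpha=(\eta\res\alpha)^\frown\beta$ and $y_\alpha=(\eta\res\alpha)^\frown\gamma$
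lie in the same members of $\mathcal Z_\alpha$. Put $\eta(\alpha)=\beta$. Then
$X=\{x_\alpha:\alpha<\theta\}$ and $Y=\{y_\alpha:\alpha<\theta\}$ are as required.
\end{proof}

\begin{lemma}\label{converge}
Let $E$ be an infinite indiscernible sequence in $M$, and $\bar c$ a finite
tuple. If $E_0,E_1\sub E$ have size $\theta$, then some element of $E_0$ has the
same type over $\bar c$ as some element of $E_1$.
\end{lemma}
\begin{proof}
By (H), $M$ contains a sequence of the same Ehrenfeucht--Mostowski type as $E$,
indexed by any given linear order of size at most $\lambda$.

We first show that $E$ is an indiscernible set. If it is not, some adjacent
transposition changes the type of an increasing tuple. Take a copy indexed by $Q$
with finitely many extra terms at both ends. Using the extra terms as parameters,
we get a formula such that, for $j,k\in Q$, $\varphi(a_j,a_k)$ holds if $j<k$ and
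fails if $j>k$. Let $X<Y$ be subsets of $Q$ of size at most $\theta$. In an
elementary extension we can insert a new term between them. By (H), its type over
the extra terms and the $a_j$ with $j\in X\cup Y$ is realized by some $c\in M$.
Then $\{j:\varphi(a_j,c)\}$ separates $X$ from $Y$. There are at most $\lambda$
sets of this form, contrary to Lemma \ref{cuts}.

Now suppose that $E_0,E_1,\bar c$ are a counterexample, and put
$\Phi=\{\tp(a,\bar c):a\in E_0\}$. Take a copy $(a_j:j\in Q)$ in $M$. For $X<Y$ of
size at most $\theta$, some $g\in G$ maps a subset of $E_0$ onto $\{a_j:j\in X\}$
and a subset of $E_1$ onto $\{a_j:j\in Y\}$. Then
$\{j:\tp(a_j,g\bar c)\in\Phi\}$ separates $X$ from $Y$. There are at most
$\lambda$ tuples $g\bar c$, so this again contradicts Lemma \ref{cuts}.
\end{proof}

\begin{lemma}\label{frame}
If $M$ contains an infinite indiscernible sequence, then it has a frame.
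\end{lemma}
\begin{proof}
Take such a sequence $E$ of length $\lambda$, and partition it by types over a
finite tuple $\bar c$. Some class has size at least $\theta$. Otherwise there
would be at least $\theta$ classes, and representatives of them would contradict
Lemma \ref{converge}. By that lemma again, fewer than $\theta$ elements lie
outside this class. The types of these large classes form a complete type $p$
over $M$, which is not realized. Over a small set $A$ it is realized by all but at
most $|A|+\theta$ elements of $E$. Any $\theta$ elements of $E$ determine $p$, so
an automorphism which fixes them fixes $p$. Hence the orbit $D=Gp$, with $p_q=q$,
is a frame provided that $|D|\le\lambda$.

Write $M$ as an increasing union of small sets $M_\alpha$, $\alpha<\cf\lambda$.
Every subset of $M$ of size $\lambda$ meets some $M_\alpha$ in at least $\theta$
points. Let $q=gp$, and choose $\alpha$ with $|gE\cap M_\alpha|\ge\theta$. Then $q$
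is invariant over $M_\alpha$. Build a sequence of length $\lambda$ in which each
term realizes $q$ over $M_\alpha$ and the earlier terms. Some $M_\beta$ with
$\beta\ge\alpha$ contains an infinite subsequence $e_0,e_1,\dots$ of it. We claim
that the triple $(\alpha,\beta,q\res M_\beta)$ determines $q$. Since
$q\res M_\beta$ is realized in $M$, there are at most $\lambda$ such triples.

Let $q'\in D$ have the same triple, and let $\bar c$ be finite. Choose $b_\xi$, for
$\xi<\theta+\theta$, realizing over $M_\alpha\bar c\cup\{b_\zeta:\zeta<\xi\}$ the
type $q$ if $\xi<\theta$ and the type $q'$ otherwise. By induction on $n$, each
increasing $n$-tuple of the $b_\xi$ has the type of $(e_0,\dots,e_{n-1})$ over
$M_\alpha$. Indeed, an automorphism over $M_\alpha$ which takes the tuple to
$(e_0,\dots,e_{n-1})$ fixes $q$ and $q'$. It therefore takes any later $b_\xi$ to
a realization of $q$ or $q'$ over $M_\alpha e_0\dots e_{n-1}$. These two
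restrictions coincide, and $e_n$ realizes them. Thus $(b_\xi)$ is indiscernible,
and Lemma \ref{converge} gives $q\res\bar c=q'\res\bar c$.
\end{proof}

\begin{theorem}\label{homog}
Let $M$ be a homogeneous model of infinite cardinality $\lambda$, in any
language. Then $\Aut(M)$ has a $<\lambda$ dense free subgroup of rank $2^\lambda$
in each of the following cases.
\begin{enumerate}
\item $\lambda<\lambda^{<\lambda}$ and $M$ contains an infinite indiscernible
sequence.
\item $\lambda<\lambda^{<\lambda}$ and $\lambda\ge\beth_{(2^{|T|})^+}$.
\item $M$ is good. In particular, $M$ may be any infinite saturated model.
\end{enumerate}
\end{theorem}
\begin{proof}
In case 1, $\lambda$ is uncountable and Lemma \ref{frame} gives a frame. Let $F$
act on a linear order $I$ as in Lemma \ref{words}, starting from a countable rich
linear order. List all small elementary maps as $f_x$, with $x$ ranging over the
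basis. Apply Lemma \ref{engine} with $\R=\emptyset$ and $\sigma_x=x$. The $g_x$
generate a $<\lambda$ dense group, and by faithfulness no reduced word in them is
the identity. In cases 2 and 3, (M) and (H) give an infinite indiscernible
sequence in $M$, so case 1 or Theorem \ref{goodreg} applies.
\end{proof}

\section{$T$ stable}

In this section $T$ is stable and $M$ is saturated. Put
$A_0=\acl^{\mathrm{eq}}(\emptyset)$. Independence is over $\emptyset$ unless a base
is named. Besides the forking calculus, we use two standard facts
\cite[III]{Shc}. A type which does not fork over $A$ is finitely satisfiable in
every model containing $A$. A complete type over $A$ which is finitely satisfiable
in $A$ is stationary. Recall that a type in finitely many variables does not fork
over some subset of its domain of size less than $\kappa(T)$.

\begin{theorem}[Shelah]\label{chains}
If $T$ is stable in $\lambda$, then $\lambda^{<\kappa(T)}=\lambda$. The union of an
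elementary chain of $\lambda$-saturated models of $T$, whose length has cofinality
at least $\kappa(T)$, is $\lambda$-saturated.
\end{theorem}
\begin{proof} \cite[III, \S3]{Shc}. \end{proof}

The next lemma takes the place of the Ehrenfeucht--Mostowski construction. Claims
(a) and (b) in its proof are the basic properties of Shelah's stable systems
\cite[XII, \S2]{Shc}; we include their proofs.

\begin{lemma}\label{system}
Let $H$ act on $Y$ with no finite cycles, and let $P\models T$. There are a model
$N$ with an action of $H$, submodels $M_u\prec N$ for finite $u\sub Y$, and
elementary embeddings $\iota_y:P\to M_{\{y\}}$ over $A_0$, such that
\begin{enumerate}
\item the $M_u$ increase with $u$, their union is $N$, and $|M_\emptyset|\le|T|$;
\item $hM_u=M_{hu}$, and $h$ fixes $M_u$ pointwise if $hu=u$;
\item $h\iota_y=\iota_{hy}$, and $\iota_y(P)$ is independent from
$\bigcup_{u\not\ni y}M_u$.
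\end{enumerate}
\end{lemma}
\begin{proof}
Well order the finite subsets of $Y$, with smaller sizes first. Put
$\partial u=\bigcup_{v\subsetneq u}M_v$. We shall choose each model
$M_u\supseteq\partial u$ independent over $\partial u$ from all the earlier ones.
Suppose this has been done for all sets of size at most $n$. For such a set
$u\ne\emptyset$, let $C_u$ be the union of the models $M_v$ constructed so far with
$v\not\supseteq u$.

\emph{(a) $M_u$ is independent from $C_u$ over $\partial u$.} Start with the models
preceding $M_u$, and add the later $M_v$ with $v\not\supseteq u$ in order. The union
$C$ formed before $v$ contains $\partial v$, and $M_v$ is independent from
$C\cup M_u$ over $\partial v$. So $M_u$ is independent from $M_v$ over $C$.
Transitivity and finite character prove (a).

\emph{(b) $\tp(C_u/\partial u)$ is finitely satisfiable in $\partial u$, and hence
stationary.} Take a model containing all the $M_v$, name them by predicates, and
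pass to a sufficiently saturated elementary extension, in which these predicates
define $M_v^*$. We extend $\id_{\partial u}$ to an $L$-elementary map $r$ on $C_u$
with $r(M_v)\sub M^*_{u\cap v}$ for $v\not\supseteq u$. Treat in order the sets $v$
which are incomparable with $u$ under inclusion. When $v$ is reached, the domain
$C$ of $r$ satisfies $\partial v\sub C\sub C_v$. By (a), $r(\tp(M_v/C))$ does not
fork over $r(\partial v)$, which lies in the model $M^*_{u\cap v}$. So this type is
finitely satisfiable in $M^*_{u\cap v}$, and is realized there by saturation. This
defines $r$ on $M_v$. Consequently a formula over $\partial u$ satisfied in $C_u$
is satisfied in the finite union $\bigcup_{w\subsetneq u}M^*_w$. By elementarity it
is satisfied in $\partial u$. This proves (b).

We now construct the models and the action by induction on $n$. Let $M_\emptyset$
be a model of size at most $|T|$, with the trivial action. Suppose $H$ acts by
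elementary maps on $N'=\bigcup_{|v|<n}M_v$, as in condition 2. In each orbit of
$n$-element sets choose one set $u$, and let $q_u$ be the type over $\partial u$ of
an enumerated model containing $\partial u$. For $n=1$, let this model also contain
a copy of $P$ over $A_0$ which is independent from $M_\emptyset$. If $hu=u$, then
$h$ fixes $u$ pointwise, and hence fixes $\partial u$ pointwise. So
$q_{hu}=h(q_u)$ is well defined. Successively choose realizations $\bar e_u$ of all
the $q_u$ with the required independence, and let $M_u$ be the model enumerated by
$\bar e_u$.

Extend each $h$ by $\bar e_u\mapsto\bar e_{hu}$. To see that this is elementary,
suppose that it is so on the union $C$ of $N'$ and finitely many of the new models,
and let $M_u$ be another one. By (a), both $h(\tp(\bar e_u/C))$ and
$\tp(\bar e_{hu}/hC)$ are nonforking extensions of $q_{hu}$. By (b), the type of
$hC$ over $\partial(hu)$ is stationary. By symmetry of forking, the two extensions
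agree. So the action extends. Conditions 1 and 2 now hold. The copies of $P$ give
the $\iota_y$, and condition 3 follows from (a) for $u=\{y\}$.
\end{proof}

Let $\kappa$ be the least cardinal with $\lambda^\kappa>\lambda$. It is regular,
and $\kappa\le\cf\lambda$. If $T$ is stable in $\lambda$, then
$\kappa(T)\le\kappa$ by Theorem \ref{chains}.

\begin{lemma}\label{big}
In Lemma \ref{system}, let $|Y|=\lambda$. The action extends to a model
$\tilde N\succ N$ in which every orbit has size at most $\lambda$, and which has
the following properties.
\begin{enumerate}
\item If $T$ is stable in $\lambda$, then $\tilde N$ is $\lambda^+$-saturated.
\item If $\lambda=\lambda^{<\lambda}$, then $\tilde N$ is $\lambda$-saturated, and
each small $A\sub\tilde N$ is independent from $\bigcup_{y\notin Z}\iota_y(P)$ for
some small $Z\sub Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Z\sub Y$ with $|Z|<\kappa$, put $N_Z=\bigcup_{u\sub Z}M_u\prec N$. Name the
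sets $N_Z$ and the maps $h\in H$, and take a $\lambda^+$-saturated elementary
extension $N^*$. The sets $N_Z^*$ are $L$-elementary submodels of $N^*$, and any
fewer than $\kappa$ of them lie in another. Let $\tilde N$ be their union, which
is $H$-invariant. An element of $H$ which fixes $Z$ pointwise fixes $N^*_Z$
pointwise. So the orbit of a point of $N_Z^*$ has size at most
$\lambda^{|Z|}\le\lambda$.

In case 1, a $1$-type over a subset of $\tilde N$ of size at most $\lambda$ does not
fork over some subset of size less than $\kappa$. It is therefore finitely
satisfiable, and so realized, in some $N_Z^*$. In case 2 we have $\kappa=\lambda$.
Each small $A$ lies in some $N_Z^*$, which is $\lambda^+$-saturated. A finite tuple
from $\bigcup_{y\notin Z}\iota_y(P)$ is independent from $N_Z$ by Lemma
\ref{system}(3), so its type over $N_Z$ is definable over $A_0$. By elementarity the
same definitions give its type over $N_Z^*$. Hence it is independent from $A$.
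\end{proof}

\begin{theorem}\label{stablelift}
Let $T$ be stable and $M$ saturated. A family of subgroups
$H_\alpha\le S=\Aut(J)$, where $|J|=\lambda$, lifts to $M$ in each of the following
cases.
\begin{enumerate}
\item $T$ is stable in $\lambda>\aleph_0$, $J$ is a pure set, and no $H_\alpha$ has
finite cycles on $J$.
\item $\lambda=\lambda^{<\lambda}=|T|$ and $J$ is a rich locally ordered set.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $D$ be the set of nonalgebraic strong $1$-types realized in $M$. For $q\in D$,
let $p_q$ be its nonforking extension to $M$, and let $B_q$ consist of one
realization of $q$. This is a frame. The restriction $p_q\res B_q$ implies $q$. So
for $A\supseteq B_s$, a tuple is $s$-generic over $A$ exactly when its entries
realize the strong types $s(i)$ and form, together with $A$, an independent family.
Thus the frame is symmetric, and we may give $I$ an arbitrary linear order.

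Put $Y=\lambda\times I$, with $S*F$ acting on the second coordinate. We shall take
a model $P$ containing a realization $a_q$ of every strong $1$-type $q$, and
independent copies $\iota_y(P)$ of it. As in Section 4 of \cite{MS}, this provides
$\lambda$ independent blocks. For a pattern $s$ put
\[ \bar a_{s,\xi}=\big(\iota_{(\xi,i)}(a_{s(i)}):i\in\dom s\big). \]
If $g$ fixes $A_0$ and $g\iota_y(a_q)=\iota_{hy}(a_q)$ for all $y\in Y$ and
$q\in D$, then $(g,h)$ respects each $(s,\bar a_{s,\xi})$. To obtain $(\dagger)$ for
such pairs, it is enough that these tuples lie in $M$ and that, given $s$ and a
small $A$, one of them be independent from $A$.

\emph{Case 1.} Naming $\lambda$ constants preserves stability in $\lambda$ and does
not increase $\kappa(T)$. So by Theorem \ref{spectrum}, every set of size at most
$\lambda$ lies in a model of size $\lambda$ which is saturated over it. Take $P$ of
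size $\lambda$ and saturated over $A_0$. By uniqueness of saturated models, we may
assume that $M$ contains the union $X$ of independent copies $\iota_y(P)$, $y\in Y$,
over $A_0$, and is saturated over $X$.

Fix $\alpha$. By the last clause of Lemma \ref{words}, $H_\alpha$ has no finite
cycles on $Y$. Apply Lemmas \ref{system} and \ref{big} to it. By stationarity we may
identify the resulting copies of $P$ with those in $X$. In $\tilde N$, build an
elementary chain of length $\kappa$ of models of size $\lambda$ which contain
$M_\emptyset\cup X$ and are saturated over $X$, each containing the
$H_\alpha$-orbits of the earlier ones. Its union is $H_\alpha$-invariant, and is
saturated over $X$ by Theorem \ref{chains}. So it is isomorphic to $M$ over $X$. We
obtain an action $\rho_\alpha$ on $M$ which fixes an elementary submodel pointwise
and satisfies $\rho_\alpha(h)\iota_y=\iota_{hy}$.

If $A$ is small, then $\tp(A/X)$ does not fork over a small subset of $X$, because
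$\kappa(T)\le\cf\lambda$. Hence $A$ is independent from
$\bigcup_i\iota_{(\xi,i)}(P)$ for some $\xi$. So $(\dagger)$ holds for all the pairs
$(\rho_\alpha(h),h)$ together. Lemma \ref{engine}, applied to all basis elements,
with $f_x$ empty if it was not assigned, gives (L1).

For (L2), the tuples $\bar a$ and $\bar b$ have the same strong type. Since $M$ is
saturated over $A_0$, it contains $\bar c$ of this strong type which is independent
from $\bar a\bar b$. Choose $h\in H_\alpha$ and $y$ with $hy\ne y$, and choose
$\bar e$ of this strong type in $\iota_y(P)$. By stationarity,
$(\bar e,\rho_\alpha(h)\bar e)$ has the type of both $(\bar a,\bar c)$ and
$(\bar b,\bar c)$.

\emph{Case 2.} Now the whole group $H=S*F$ preserves a local order on $I$, and so
has no finite cycles on $Y$. Let $P$ be any model realizing all strong $1$-types,
and apply Lemmas \ref{system} and \ref{big} to $H$. There are at most $\lambda$
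types over each small set. So by closing off in $\lambda$ steps, we find an
$H$-invariant saturated elementary submodel of $\tilde N$ of size $\lambda$ which
contains all the $\iota_y(a_q)$ whenever it realizes $q$. Identify it with $M$, and
call the action $\rho$. Lemma \ref{big}(2) gives $(\dagger)$ for the pairs
$(\rho(h),h)$. Apply Lemma \ref{engine} to the at most $\lambda$ basis elements
with assigned maps, and put $g_x=\rho(x)$ for the others. This proves (L1), and
(L2) is vacuous.
\end{proof}

\section{$<\lambda$ Dense free products}

\begin{theorem}\label{main}
Let $M$ be a saturated model of $T$ of any infinite cardinality $\lambda$, and let
$\lambda^{<\lambda}\le\chi\le2^\lambda$. Let $\Gamma$ be the free product of groups
$H_\alpha$, $\alpha<\chi$, and let $F_\chi$ be free of rank $\chi$. Assume one of
the following.
\begin{enumerate}
\item Each $H_\alpha$ acts faithfully on a linear order of size at most $\lambda$.
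\item $T$ is stable, and each $H_\alpha$ acts faithfully and with no finite cycles
on a set of size at most $\lambda$.
\end{enumerate}
Then $\Gamma*F_\chi$ embeds in $\Aut(M)$ so that the image of $F_\chi$ is $<\lambda$
dense. If $\lambda>|T|$ and all the $H_\alpha$ are nontrivial, then $\Gamma$ is
isomorphic to a $<\lambda$ dense subgroup of $\Autf(M)$.
\end{theorem}
\begin{proof}
Under assumption 1 with $\lambda=\lambda^{<\lambda}$, take $J$ as in Theorem
\ref{orderlift}. If $\lambda<\lambda^{<\lambda}$, then $T$ is stable in $\lambda$ by
Theorem \ref{spectrum}, so assumption 1 implies assumption 2. Under assumption 2,
take $J$ as in Theorem \ref{stablelift}. One of its cases applies, by Theorem
\ref{spectrum}, our reduction to $|T|\le\lambda$, and the fact that a stable theory
is stable in $\lambda$ when $\lambda^{|T|}=\lambda$. By richness each $H_\alpha$
embeds in $S=\Aut(J)$; when $J$ is a pure set we just add fixed points. So the family
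lifts to $M$.

Choose distinct basis elements $x_\alpha,y_\alpha$ of $F$ for $\alpha<\chi$. For any
automorphisms $g_x$ supplied by (L1), map $\Gamma*F_\chi$ to $G$ by sending
$h\in H_\alpha$ to $g_{x_\alpha}\rho_\alpha(h)g_{x_\alpha}^{-1}$ and the $\alpha$-th
generator of $F_\chi$ to $g_{y_\alpha}$. In the normal form of a nontrivial element,
replace each $h\in H_\alpha$ by $x_\alpha hx_\alpha^{-1}$ and the $\alpha$-th
generator by $y_\alpha$. The result is a reduced word of $S*F$. By Lemma \ref{words}
and faithfulness, the homomorphism is injective. For the first assertion, assign all
the small elementary maps to distinct $y_\alpha$. There are at most
$\lambda^{<\lambda}$ of them.

For the second assertion, consider the pairs $(\bar a,\bar c)$ and $(\bar b,\bar c)$
provided by (L2). There are at most $\lambda^{<\lambda}$ of them, so we can give each
its own index $\alpha$. Let $f_{x_\alpha}$ send a suitable
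$(\bar e,\rho_\alpha(h)\bar e)$ to that pair. Then
$g_{x_\alpha}\rho_\alpha(h)g_{x_\alpha}^{-1}$ sends the first tuple of the pair to the
second. So the image of $\Gamma$, which lies in $\Autf(M)$, can move $\bar a$ to
$\bar b$ whenever these small tuples have the same type over a small model. Every
member of $\Autf(M)$ is a finite product of automorphisms which each fix a small
model. The image is therefore $<\lambda$ dense in $\Autf(M)$.
\end{proof}

\begin{corollary}
Let $\lambda$ be uncountable and $\lambda^{<\lambda}\le\chi\le2^\lambda$. Let $\Gamma$
be a free product of $\chi$ nontrivial groups of cardinality at most $\lambda$.
Consider the saturated models $M$ of cardinality $\lambda$ whose theories have size
less than $\lambda$.
\begin{enumerate}
\item $\Gamma$ embeds $<\lambda$ densely in $\Autf(M)$ for all the stable ones if and
only if every factor is torsion-free. If $\lambda<\lambda^{<\lambda}$, all these models
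are stable.
\item If $\lambda=\lambda^{<\lambda}$, then $\Gamma$ embeds $<\lambda$ densely in
$\Autf(M)$ for all of them if and only if every factor is left orderable.
\end{enumerate}
\end{corollary}
\begin{proof}
For sufficiency, let each factor act on itself by left translation. For necessity in
1, take an algebraically closed field of positive characteristic and transcendence
degree $\lambda$. Its automorphism group is torsion-free by the Artin--Schreier
theorem. For necessity in 2, take a saturated dense linear order.
\end{proof}

We end with the limits of the two main theorems.

\begin{enumerate}
\item For uncountable $\lambda$, the range of $\chi$ in Theorem \ref{main} cannot be
enlarged. We have $|G|\le2^\lambda$. Also, $M$ contains an indiscernible sequence
indexed by $\lambda\times\lambda$, which has $\lambda^\nu$ increasing subsequences of
length $\nu$ for each $\nu<\lambda$. A $<\lambda$ dense group is transitive on these,
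and so has at least $\lambda^{<\lambda}$ elements.

\item De Bruijn's theorem on free powers of $\Sym(\lambda)$ does not extend to all
saturated models, even stable ones. Add a separate two element set to the field $K$
of the last proof. The group $\Aut(K)\times\mathbb Z/2$ has only one involution, so
it does not contain the free product of two copies of itself. The same model shows
that $\Autf(M)$ cannot be replaced by $\Aut(M)$ in the second assertion of Theorem
\ref{main}, since a free product of copies of $\mathbb Q$ has no quotient
$\mathbb Z/2$.

\item The cardinal hypothesis in Theorem \ref{homog}(1) is exact. Suppose
$\lambda=\lambda^{<\lambda}$, and let $U$ be the group of permutations of $\lambda$
with small support, so that $|U|=\lambda$. Let $U$ act on $M=\lambda\sqcup U$,
naturally on the first part and by left translation on the second, and name every
orbit of finite tuples. An elementary map whose domain meets $U$ is induced by a
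unique element of $U$. A small partial injection of $\lambda$ also extends to an
element of $U$. So $M$ is homogeneous, $\lambda$ is an indiscernible set in it, and
$\Aut(M)=U$ has only $\lambda$ elements.
\end{enumerate}

When $\lambda=\lambda^{<\lambda}$, the saturated dense linear order shows that
assumption 1 of Theorem \ref{main} describes exactly the factors, of any cardinality,
which are allowed for every theory. For stable theories, we do not know whether
assumption 2 is necessary for factors of cardinality greater than $\lambda$.

\renewcommand{\refname}{\normalsize\centerline{REFERENCES}}
\begin{thebibliography}{99}

\bibitem{Be} G. M. Bergman, \emph{Some results on embeddings of algebras, after de
Bruijn and McKenzie}, Indag. Math. 18 (2007), 349--403; arXiv:math/0606407.

\bibitem{dB} N. G. de Bruijn, \emph{Embedding theorems for infinite groups}, Indag.
Math. 19 (1957), 560--569.

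\bibitem{CV} P. J. Cameron and A. M. Vershik, \emph{Some isometry groups of Urysohn
space}, arXiv:math/0407186.

\bibitem{EM} A. Ehrenfeucht and A. Mostowski, \emph{Models of axiomatic theories
admitting automorphisms}, Fund. Math. 43 (1956), 50--68.

\bibitem{Ga} H. Gaifman, \emph{Uniform extension operators for models and their
applications}, in Sets, Models and Recursion Theory, North-Holland, 1967.

\bibitem{GK} P. M. Gartside and R. W. Knight, \emph{Ubiquity of free subgroups},
Bull. London Math. Soc. 35 (2003), 624--634.

\bibitem{Hi} K. K. Hickin, \emph{Highly transitive Jordan representations of free
products}, J. London Math. Soc. 46 (1992), 81--91.

\bibitem{KM} H. J. Keisler and M. D. Morley, \emph{On the number of homogeneous
models of a given power}, Israel J. Math. 5 (1967), 73--78.

\bibitem{KuM} W. Kubi\'s and D. Ma\v sulovi\'c, \emph{Kat\v etov functors}, Appl.
Categ. Structures 25 (2017), 569--602.

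\bibitem{Mac} H. D. Macpherson, \emph{Groups of automorphisms of
$\aleph_0$-categorical structures}, Quart. J. Math. Oxford 37 (1986), 449--465.

\bibitem{MS} G. Melles and S. Shelah, \emph{$\Aut(M)$ has a large dense free subgroup
for saturated $M$}, Bull. London Math. Soc. 26 (1994), 339--344;
arXiv:math/9304201.

\bibitem{Mes} Z. Mesyan, \emph{Groups where free subgroups are abundant},
arXiv:1103.1099.

\bibitem{Sch} J. H. Schmerl, \emph{The automorphism group of a resplendent model},
arXiv:1112.4370.

\bibitem{Sh3} S. Shelah, \emph{Finite diagrams stable in power}, Ann. Math. Logic 2
(1970), 69--118.

\bibitem{Shc} S. Shelah, \emph{Classification Theory and the Number of Non-Isomorphic
Models}, second edition, North-Holland, 1990.

\end{thebibliography}
\end{document}
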